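\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Symbol Length of Norms in Milnor $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a field extension $E/F$ of degree $d$ and an integer $n\geq 2$, we show that the norm of a symbol in $K_nE$ is a sum of at most
$\sum_{j=1}^d (n-1)^{\fl{\log_2 j}}\leq d^{\,1+\log_2(n-1)}$
symbols in $K_nF$. No assumption is made on the fields. For $n=2$ this is the bound $d$ obtained by Rosset and Tate in 1983. We also show that $(n-1)(d-1)+1$ symbols can be necessary, even modulo a prime, so the bound is exact for quadratic and cubic extensions and every $n$. The last section gives a similar bound on the number of Pfister forms needed to express the Scharlau transfer of a Pfister form.
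\end{abstract}

\maketitle

\section{Introduction}

Given a field extension $E/F$ of degree $d$, there is a norm map $N_{E/F}\colon K_nE\to K_nF$ of Milnor $K$-groups, constructed by Bass and Tate \cite{BT} and Kato \cite{Kato}. For $n\geq 2$ it does not take symbols to symbols. A bound on symbol length obtained over $E$ can therefore be brought down to $F$ only if one knows how many symbols the norm of a symbol requires.

In \cite{RT}, Rosset and Tate answered this for $n=2$: at most $d$ symbols are required. The same statement is false for $n=3$. An example of Izhboldin and Karpenko \cite[Corollary 17.5]{IK} gives a symbol over a quadratic extension whose norm is not a sum of two symbols modulo $2$ (see \cite[Example 6.12]{HOR}). The existence of some bound depending on $n$ and $d$ can be extracted from the construction in \cite{BT}, but we are not aware of an explicit counterpart of the Rosset--Tate theorem for general $n$ and $d$. The closest result known to us is Becher's theorem \cite{Becher} that $K_*E$ is generated as a $K_*F$-module in degrees at most $\log_2 d$. It does not count symbols.

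We extend the Rosset--Tate theorem to every $n\geq 2$, with the bound
$$\sum_{j=1}^d (n-1)^{\fl{\log_2 j}}.$$
This number equals $d$ when $n=2$ and is at most $d^2$ when $n=3$. For fixed $d$ it is a polynomial in $n$ of degree $\fl{\log_2 d}$. It follows that, for fixed $n$, symbol length is bounded by a polynomial in the geometric symbol length considered by Huang, Ofek and Reichstein \cite{HOR}. We also bound the symbol length of a class over $F(t)$ in terms of its residues.

In the other direction, we show that $(n-1)(d-1)+1$ symbols may be needed. The upper bound is thus optimal whenever $n=2$ or $d\leq 3$. For $n\geq 3$ and $d\geq 4$ the two bounds differ, and we do not determine the optimal value. We end with the analogous upper bound for Scharlau transfers of Pfister forms.

Like the proof of Rosset and Tate, ours rests on the reciprocity law for the projective line. The point is to lift each slot to a quotient of two polynomials of degree at most $d/2$, as in \cite{Becher}, and then to take residues without expanding the symbol. Every residue is again a single symbol, and the degree is halved at each step.

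\section{Preliminaries}

For a field $F$ and $n\geq 1$, the group $K_nF$ is generated by the symbols $\{x_1,\dots,x_n\}$ with $x_i\in F^\times$. These are multiplicative in each slot and vanish when two slots add up to $1$. Consequently, exchanging two slots changes the sign, $\{x,-x\}=0$, and every integer multiple of a symbol is a symbol. By the symbol length of a class in $K_nF$ or in $K_nF/\ell K_nF$ we mean the least number of symbols that add up to it.

A discrete valuation $v$ on a field $L$ with residue field $\kappa$ has a residue map $\partial_v\colon K_{n+1}L\to K_n\kappa$. It satisfies
$$\partial_v\{a,u_1,\dots,u_n\}=v(a)\{\bar u_1,\dots,\bar u_n\}$$
for $a\in L^\times$ and units $u_1,\dots,u_n$. We use the following facts, for which see \cite[Chapter 7]{GS}.
\begin{itemize}
\item The norm is transitive in towers. Restriction from $F$ to $E$ followed by $N_{E/F}$ is multiplication by $[E:F]$. If $E/F$ is Galois, then $N_{E/F}$ followed by restriction is the sum of the Galois conjugates.
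\item (Reciprocity.) For any $\xi\in K_{n+1}F(t)$,
$$\sum_{P} N_{F(P)/F}(\partial_P\xi)=0,$$
where $P$ runs over the closed points of $\mathbb{P}^1_F$.
\item (Milnor's sequence.) The residue maps at the closed points of $\mathbb{A}^1_F$ give a split exact sequence
$$0\to K_nF\to K_nF(t)\to \bigoplus_P K_{n-1}F(P)\to 0.$$
For $E/F$ finite, $\partial_P\circ N_{E(t)/F(t)}=\sum_Q N_{E(Q)/F(P)}\circ\partial_Q$, where $Q$ runs over the points of $\mathbb{A}^1_E$ above $P$.
\end{itemize}

The next two lemmas are well known, and we include their short proofs.

\begin{lem}\label{Lres}
For $n\geq 1$, the residue of a symbol in $K_{n+1}L$ is a symbol in $K_n\kappa$. It is zero if one of the slots is a unit with residue $1$.
\end{lem}

\begin{proof}
Let $a$ and $b$ occupy two different slots. Since $\{a,-a\}=0$, replacing $b$ by $b(-a)^k$ for some $k\in\mathbb{Z}$ does not change the symbol. It replaces $v(b)$ by $v(b)+kv(a)$. Running the Euclidean algorithm on the nonzero values of the slots, we reach a symbol in which at most one slot is a nonunit. The slots that were units to begin with are not altered. Both statements now follow from the formula for $\partial_v$.
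\end{proof}

\begin{lem}\label{Lhalf}
Let $E=F(\theta)$ be of degree $d$ over $F$. Then every $x\in E^\times$ can be written as $f(\theta)/h(\theta)$, where $f,h\in F[t]$ are nonzero, $\deg f\leq \fl{d/2}$ and $\deg h\leq \fl{(d-1)/2}$.
\end{lem}

\begin{proof}
The pairs $(f,h)$ within these degree bounds form an $F$-vector space of dimension $d+1$. Hence some nonzero pair satisfies $f(\theta)=xh(\theta)$. Both degrees are smaller than $d$, so if one side vanished we would have $f=h=0$.
\end{proof}

For integers $m\geq 1$ and $d\geq 0$, write
$$b_m(d)=\sum_{j=1}^d m^{\fl{\log_2 j}}.$$
In particular, $b_m(0)=0$, $b_m(1)=1$, $b_m(2)=m+1$ and $b_m(3)=2m+1$.

\begin{lem}\label{Lb}
For positive integers $m$, $d$ and $e$:
\begin{enumerate}
\item $d\leq b_m(d)\leq d^{\,1+\log_2 m}$.
\item $b_m(d)+b_m(e)\leq b_m(d+e)$.
\item $b_m(d)\,b_m(e)\leq b_m(de)$.
\item $b_m(d)=1+m\,b_m(\fl{d/2})+m\,b_m(\fl{(d-1)/2})$.
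\end{enumerate}
\end{lem}

\begin{proof}
Put $w(j)=m^{\fl{\log_2 j}}$. This function is nondecreasing and $1\leq w(j)\leq j^{\log_2 m}$, which gives (1) and (2). For $1\leq i\leq d$ and $1\leq j\leq e$ we have
$$w(i)w(j)\leq w(ij)\leq w((i-1)e+j).$$
The numbers $(i-1)e+j$ run exactly once over $1,\dots,de$, which gives (3). For (4), separate the term $j=1$ and use $w(2i)=w(2i+1)=m\,w(i)$.
\end{proof}

\section{Symbol Length in $K_nF$}

\begin{thm}\label{T1}
Let $E/F$ be a field extension of degree $d$, and let $n\geq 2$. For any $x_1,\dots,x_n\in E^\times$, the symbol length of $N_{E/F}\{x_1,\dots,x_n\}$ in $K_nF$ is at most $b_{n-1}(d)$.
\end{thm}

\begin{proof}
Write $b=b_{n-1}$. We argue by induction on $d$, for all fields $F$ at once. There is nothing to prove for $d=1$, so let $d\geq 2$.

Suppose there is a field $L$ with $F\subsetneq L\subsetneq E$. Applying the induction hypothesis to $E/L$ and then to $L/F$, we express the norm by at most $b([E:L])\,b([L:F])$ symbols. This number is at most $b(d)$ by Lemma \ref{Lb}(3).

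Suppose now that there is no such field. If all the $x_i$ lie in $F$, then the norm is the single symbol $\{x_1^d,x_2,\dots,x_n\}$. Otherwise one of the $x_i$ generates $E$. Permuting the slots only affects the sign, so we may assume that $\theta=x_1$ does. Let $g\in F[t]$ be the monic minimal polynomial of $\theta$. For $2\leq i\leq n$, write $x_i=f_i(\theta)/h_i(\theta)$ as in Lemma \ref{Lhalf}. Consider the symbol
$$\xi=\Bigl\{\frac{g}{t^d},\ t,\ \frac{f_2}{h_2},\ \dots,\ \frac{f_n}{h_n}\Bigr\}\in K_{n+1}F(t).$$
Its residues are as follows.
\begin{itemize}
\item At the point defined by $g$, the first slot is a uniformizer. The other slots are units, because $t$, $f_i$ and $h_i$ are of degree less than $d$. The residue is $\{x_1,\dots,x_n\}\in K_nE$.
\item At $\infty$, the first slot is a unit with residue $1$. The residue is zero by Lemma \ref{Lres}.
\item At $0$, the residue is a symbol in $K_nF$ by Lemma \ref{Lres}.
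\item Let $S$ be the set of closed points of $\mathbb{A}^1_F\setminus\{0\}$ at which some $f_i$ or $h_i$ vanishes. At $P\in S$, the residue is a symbol in $K_nF(P)$ by Lemma \ref{Lres}.
\item At any other point, all the slots are units and the residue is zero.
\end{itemize}
By reciprocity,
\begin{equation}\label{E1}
N_{E/F}\{x_1,\dots,x_n\}=-\partial_0\xi-\sum_{P\in S}N_{F(P)/F}(\partial_P\xi).
\end{equation}
Every $P\in S$ is of degree less than $d$, so by the induction hypothesis its term in \eqref{E1} is of symbol length at most $b(\deg P)$. By Lemma \ref{Lb}(2), the sum of $b(\deg P)$ over the zeros of a nonzero polynomial $f$ is at most $b(\deg f)$. Hence the right-hand side of \eqref{E1} is of symbol length at most
$$1+\sum_{i=2}^n\bigl(b(\deg f_i)+b(\deg h_i)\bigr)\leq 1+(n-1)\bigl(b(\fl{d/2})+b(\fl{(d-1)/2})\bigr).$$
The last expression equals $b(d)$ by Lemma \ref{Lb}(4).
\end{proof}

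Following \cite{HOR}, the geometric symbol length of a class is the least degree of an \'etale $F$-algebra $A$ such that the class is the norm of a symbol over $A$. If $A$ is the product of the fields $E_i$, this means a sum $\sum_i N_{E_i/F}(\beta_i)$ with one symbol $\beta_i$ for each factor.

\begin{cor}
Let $n\geq 2$ and $\ell\geq 1$, and let $\omega\in K_nF/\ell K_nF$ be a nonzero class of symbol length $s$.
\begin{enumerate}
\item If the geometric symbol length of $\omega$ is $r$, then $r\leq s\leq b_{n-1}(r)\leq r^{\,1+\log_2(n-1)}$.
\item If $E/F$ is of degree $d$ prime to $\ell$ and $\omega_E$ is of symbol length $s'$, then $s\leq b_{n-1}(d)\,s'$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the split algebra $F^s$ shows that $r\leq s$. The upper bound follows from Theorem \ref{T1}, applied to each factor of $A$, and Lemma \ref{Lb}. For (2), choose $c\in\mathbb{Z}$ with $cd\equiv 1 \pmod \ell$. Then $\omega=c\,N_{E/F}(\omega_E)$, and Theorem \ref{T1} applies to each of the $s'$ symbols.
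\end{proof}

The theorem also makes Milnor's sequence effective:

\begin{cor}\label{Cmilnor}
Let $n\geq 2$ and $\omega\in K_nF(t)$. For each closed point $P$ of $\mathbb{A}^1_F$, let $s_P$ be the symbol length of $\partial_P\omega$. Then $\omega$ is the sum of a class from $K_nF$ and at most $\sum_P s_P\,b_{n-1}(\deg P)$ symbols. The same holds modulo any positive integer $\ell$.
\end{cor}

\begin{proof}
Let $E=F(P)$, let $\theta\in E$ be the class of $t$, and let $\beta$ be a symbol in $K_{n-1}E$. The symbol $\{t-\theta\}\cdot\beta\in K_nE(t)$ has residue $\beta$ at $\theta$ and residue zero elsewhere on $\mathbb{A}^1_E$. Its norm to $F(t)$ therefore has residue $\beta$ at $P$ and residue zero elsewhere on $\mathbb{A}^1_F$. By Theorem \ref{T1}, this norm is of symbol length at most $b_{n-1}(\deg P)$. Subtracting from $\omega$ one such norm for each symbol in each residue leaves a class with no residues on $\mathbb{A}^1_F$, which comes from $K_nF$. Milnor's sequence is split, so it stays exact modulo $\ell$.
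\end{proof}

\section{Symbol Length in $K_nF/pK_nF$}

Throughout this section $p$ is a prime. We first show that the growth in $n$ in Theorem \ref{T1} cannot be avoided, even modulo $p$ and over fields containing $\mathbb{C}$. The last step of the proof is the substitution method of algebraic complexity theory, which gives the lower bound $2d-1$ for the bilinear complexity of a field extension of degree $d$ (see \cite{FZ}).

\begin{thm}\label{T2}
Let $k$ be a field of characteristic $0$ or $p$, and let $n,d\geq 2$. Let $E=k(x_{i,j})$ be the rational function field in the variables $x_{i,j}$, where $1\leq i\leq n$ and $j\in\mathbb{Z}/d\mathbb{Z}$. Let $F$ be the fixed field of the $k$-automorphism $\sigma\colon x_{i,j}\mapsto x_{i,j+1}$. Then the symbol length of $\omega=N_{E/F}\{x_{1,0},\dots,x_{n,0}\}$ in $K_nF/pK_nF$ is at least $(n-1)(d-1)+1$.
\end{thm}

\begin{proof}
Choose a valuation on $k$ whose residue field $\kappa$ is of characteristic $p$: the trivial valuation if $\operatorname{char}(k)=p$, and an extension of the $p$-adic valuation otherwise. Let $v$ be its Gauss extension to $E$. This valuation is $\sigma$-invariant, its value group is that of $k$, and its residue field is $M=\kappa(x_{i,j})$. Put $L=M^\sigma$, so that $M/L$ is cyclic of degree $d$.

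Every $a\in E^\times$ can be written as $cu$ with $c\in k^\times$ and $v(u)=0$. Set $\delta(a)=\mathrm{d}\bar u/\bar u\in\Omega^1_{M/\kappa}$. This does not depend on the choice of $c$, and $\delta$ is a homomorphism. If $a\in F^\times$, then $\bar u\in L$, and so $\delta(a)\in\Omega^1_{L/\kappa}$. We have $\delta(a)\wedge\delta(1-a)=0$ for all $a\neq 0,1$:
\begin{itemize}
\item If $v(a)>0$ or $v(1-a)>0$, then one of the two factors is zero.
\item If $v(a)<0$, then $(1-a)/a$ has residue $-1$, and the two factors are equal.
\item If $v(a)=v(1-a)=0$, then both factors are multiples of $\mathrm{d}\bar a$.
\end{itemize}
Therefore $\delta$ induces a homomorphism $K_nE/pK_nE\to\Omega^n_{M/\kappa}$. It takes $\omega_E=\sum_j\{x_{1,j},\dots,x_{n,j}\}$ to
$$\eta=\sum_{j\in\mathbb{Z}/d\mathbb{Z}}\frac{\mathrm{d}x_{1,j}}{x_{1,j}}\wedge\dots\wedge\frac{\mathrm{d}x_{n,j}}{x_{n,j}}.$$

Let $V$ be the $L$-vector space of $\kappa$-derivations of $L$. Since $M/L$ is finite and separable, $\dim_LV=nd$, and each $D\in V$ extends uniquely to $M$. The extension commutes with $\sigma$. Hence the $L$-linear map
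$$V\to M^n,\qquad D\mapsto\Bigl(\frac{Dx_{1,0}}{x_{1,0}},\dots,\frac{Dx_{n,0}}{x_{n,0}}\Bigr)$$
is injective, and therefore bijective. Identifying $V$ with $M^n$, we get
$$\eta(v_1,\dots,v_n)=\Tr_{M/L}\det(v_1,\dots,v_n)\qquad\text{for all } v_1,\dots,v_n\in M^n.$$

Suppose that $\omega$ is a sum of $(n-1)(d-1)$ symbols modulo $p$, some of which may be trivial. Then $\eta$ is a sum of $(n-1)(d-1)$ alternating forms on $V$, each of which is an exterior product of $n$ linear maps $V\to L$. Divide these forms into groups $G_1,\dots,G_{n-1}$ of size $d-1$. We construct $M$-linearly independent vectors $v_1,\dots,v_{n-1}\in M^n$ such that, for each $r$, the contraction of every form in $G_r$ with $v_1,\dots,v_r$ is zero.

Assume $v_1,\dots,v_{r-1}$ have been chosen. The contraction of a form in $G_r$ with these vectors is zero or an exterior product of $n-r+1$ linear maps. Its kernel is thus of codimension at most $n-r+1$. The intersection $W$ of the $d-1$ kernels is an $L$-subspace of codimension at most $(d-1)(n-r+1)$. The subspace $Mv_1+\dots+Mv_{r-1}$ has the larger codimension $d(n-r+1)$, so it does not contain $W$. We take for $v_r$ any vector in $W$ outside it.

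By construction, $\eta(v_1,\dots,v_{n-1},w)=0$ for all $w\in M^n$. However, the map $w\mapsto\det(v_1,\dots,v_{n-1},w)$ is onto $M$, and $\Tr_{M/L}\neq 0$. This is a contradiction.
\end{proof}

\begin{cor}
For every $n\geq 2$, the maximal symbol length of the norm of a symbol in $K_n$ is $n$ for quadratic extensions and $2n-1$ for cubic extensions. The same values hold modulo $p$.
\end{cor}

\begin{proof}
For $d=2,3$ we have $b_{n-1}(d)=(n-1)(d-1)+1$, so the bounds in Theorems \ref{T1} and \ref{T2} agree.
\end{proof}

For odd $p$, it is not known whether the symbol length in $K_3/p$ is bounded over the function field of a complex variety (see \cite{Krashen} for this problem). We do not settle this, but for ruled threefolds we obtain an explicit bound in terms of the ramification.

\begin{cor}
Let $F$ be a field of transcendence degree $2$ over $\mathbb{C}$, and let $\omega\in K_3F(t)/pK_3F(t)$. Let $D$ be the sum of the degrees of the closed points of $\mathbb{A}^1_F$ at which $\omega$ has a nonzero residue. Then the symbol length of $\omega$ is at most $(p-1)D^2$.
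\end{cor}

\begin{proof}
Each residue field $F(P)$ is a $C_2$ field containing all roots of unity. By Matzri's theorem \cite{Matzri}, a central simple algebra of exponent $p$ over such a field is Brauer equivalent to a product of at most $p-1$ symbol algebras of degree $p$. By the Merkurjev--Suslin isomorphism \cite{MS}, each residue of $\omega$ is therefore of symbol length at most $p-1$. Moreover, $K_3F/pK_3F=0$ by the norm residue isomorphism \cite{Voevodsky}, because $F$ is of cohomological dimension at most $2$. Corollary \ref{Cmilnor} and Lemma \ref{Lb} give the bound $(p-1)b_2(D)\leq (p-1)D^2$.
\end{proof}

\section{Symbol Length in $I^nF$}

In this section $\operatorname{char}(F)\neq 2$ and $n\geq 1$. Write $\pf{x_1,\dots,x_n}$ for the Pfister form $\langle 1,-x_1\rangle\otimes\dots\otimes\langle 1,-x_n\rangle$, and $I^nF$ for the $n$th power of the fundamental ideal of the Witt ring $WF$. For $q\in I^nF$, let $\Pf_n(q)$ be the least number of scalar multiples of $n$-fold Pfister forms whose sum in $WF$ is $q$. Up to a factor of $2$, this is the Pfister number studied in \cite{BRV}.

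A nonzero $F$-linear map $s\colon E\to F$ on a finite extension $E$ defines the Scharlau transfer $s_*\colon WE\to WF$. Replacing $s$ by another such map amounts to scaling the form by an element of $E^\times$. For a closed point $P$ of $\mathbb{A}^1_F$, let $\partial_P\colon WF(t)\to WF(P)$ now denote the second residue map with respect to the monic polynomial defining $P$. By Scharlau's reciprocity law (\cite{Scharlau}, see also \cite[Chapter IX, \S 4]{Lam}), there are nonzero $F$-linear maps $s_P\colon F(P)\to F$ such that
$$\sum_P (s_P)_*(\partial_P\Phi)=0$$
for every $\Phi\in WF(t)$ that becomes hyperbolic over $F((1/t))$.

The second residue of an $(n+1)$-fold Pfister form is either zero or a scalar multiple of an $n$-fold Pfister form. Indeed, by scaling slots by squares and using $\pf{a,b}\simeq\pf{a,-ab}$, one can arrange that at most one slot is a nonunit.

\begin{thm}\label{T3}
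Let $E/F$ be a field extension of degree $d$, and let $s\colon E\to F$ be a nonzero $F$-linear map. If $\varphi$ is a scalar multiple of an $n$-fold Pfister form over $E$, then $\Pf_n(s_*\varphi)\leq b_n(d)\leq d^{\,1+\log_2 n}$.
\end{thm}

\begin{proof}
We argue by induction on $d$, the case $d=1$ being clear. If there is a field $L$ with $F\subsetneq L\subsetneq E$, then $s$ is the composition of an $L$-linear map $E\to L$ and an $F$-linear map $L\to F$. The statement then follows from the induction hypothesis and Lemma \ref{Lb}(3).

Suppose there is no such field, and let $\varphi$ be a scalar multiple of $\pi=\pf{x_1,\dots,x_n}$. If all the $x_i$ lie in $F$, then by Frobenius reciprocity $s_*\varphi$ is the product of $\pi$ and a form of dimension $d$, and $d\leq b_n(d)$.

Otherwise we may assume that $\theta=x_1$ generates $E$. Let $g$ be its monic minimal polynomial and $P_0$ the point it defines. Then $s_*\varphi=(s_{P_0})_*(u\pi)$ for some $u\in E^\times$. By Lemma \ref{Lhalf}, write $u=f_1(\theta)/h_1(\theta)$ and $x_i=f_i(\theta)/h_i(\theta)$ for $2\leq i\leq n$. Choose $c\in F^\times$ and $k\in\mathbb{Z}$ such that the rational function $r=c\,t^k g f_1/h_1$ takes the value $1$ at $\infty$, and consider
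$$\Phi=\pf{r,\ t,\ f_2/h_2,\ \dots,\ f_n/h_n}.$$
Since $r$ is a square in $F((1/t))$, the reciprocity law applies to $\Phi$.

The element $-\theta$ is represented by $\pi$, so it is a similarity factor of $\pi$. Hence
$$\partial_{P_0}\Phi=-c\,\theta^k u\pi=(-1)^{k+1}c\,u\pi,$$
and the term of $P_0$ in the reciprocity law is the multiple of $s_*\varphi$ by the scalar $(-1)^{k+1}c\in F^\times$. Such a scalar does not change $\Pf_n$.

Any other point $P$ with $\partial_P\Phi\neq 0$ is either $0$ or a zero of one of $f_1,h_1,\dots,f_n,h_n$. It is of degree less than $d$, and $\partial_P\Phi$ is a scalar multiple of an $n$-fold Pfister form. By the induction hypothesis, the term of $P$ has $\Pf_n$ at most $b_n(\deg P)$. By parts (2) and (4) of Lemma \ref{Lb},
$$\Pf_n(s_*\varphi)\leq 1+n\,b_n(\fl{d/2})+n\,b_n(\fl{(d-1)/2})=b_n(d).\qedhere$$
\end{proof}

\begin{cor}
If $E/F$ is of odd degree $d$, then every $q\in I^nF$ satisfies
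$$\Pf_n(q_E)\leq \Pf_n(q)\leq d^{\,1+\log_2 n}\,\Pf_n(q_E).$$
\end{cor}

\begin{proof}
The first inequality is clear. Since $d$ is odd, there is an $F$-linear map $s\colon E\to F$ with $s_*\langle 1\rangle=\langle 1\rangle$ in $WF$. This is shown for simple extensions in \cite[Chapter VII, \S 2]{Lam}, and the general case follows by composition. By Frobenius reciprocity $q=s_*(q_E)$, and Theorem \ref{T3} applies to each term in a shortest expression for $q_E$.
\end{proof}

\end{document}
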